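\documentclass[12pt]{amsart}
\usepackage{fullpage}

\begin{document}

\title{A proof of the undirected Dejean conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove the conjecture of Currie and Mol that the undirected repetition
threshold on $n\ge 4$ letters is $(n-1)/(n-2)$. One construction covers
all of the values that were open, namely $n\ge 22$.
\end{abstract}

\maketitle

\section{Introduction}

Since the work of Thue \cite{thue}, a central question about words has been
how far apart two copies of a factor can be kept. Dejean \cite{dejean}
conjectured the exact answer. Her conjecture was proved in stages by Pansiot
\cite{pansiot}, Moulin Ollagnier \cite{ollagnier}, Mohammad-Noori and Currie
\cite{morteza}, Carpi \cite{carpi}, Currie and Rampersad \cite{cr27,cr}, and
Rao \cite{rao}. We need it in the following form, which we call
{\bf Dejean's theorem}: for each $n\ge 5$, there is an infinite word on $n$
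letters in which every factor with period $p$ has length at most $pn/(n-1)$.

Here we allow the second copy of the factor to be written backward. Let $x^R$
denote the reversal of a word $x$. An {\bf undirected power} is a word $xyx'$
with $x$ non-empty and $x'\in\{x,x^R\}$. Its {\bf excess} is $x'$ and its
{\bf exponent} is $|xyx'|/|xy|$. Thus $123412$ and $123421$ are both
undirected powers of exponent $3/2$. Currie and Mol \cite{cm19,cm} posed the
analogue of Dejean's problem:

\begin{quote}
For which $r$ can an infinite word on $n$ letters avoid all undirected powers
of exponent greater than $r$?
\end{quote}

The infimum of these $r$ is the {\bf undirected repetition threshold}
$URT(n)$. Currie and Mol showed that $URT(3)=7/4$ and conjectured
\cite[Conjecture~1]{cm} that
$$
URT(n)=\frac{n-1}{n-2}\qquad\mbox{for all }n\ge 4.
$$

They proved that $URT(n)\ge (n-1)/(n-2)$ for $n\ge 4$, and that equality holds
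for $4\le n\le 21$ \cite{cm}. Each of these eighteen cases has its own morphism
and its own computer verification. For general alphabets, Shur \cite{shur24}
used entropy compression to show that undirected powers of exponent at least
$1+1/d$ can be avoided on $d+O(1)$ letters. To our knowledge, $URT(n)$ had not
been determined for any $n\ge 22$. In this note we determine it for every
$n\ge 22$, which completes the proof of the conjecture. The words we construct
do somewhat better than is required: each of their undirected powers with
excess of length at least 2 has exponent less than $n/(n-1)$.

We use an idea of Moulin Ollagnier \cite{ollagnier}, in the form given to it by
Currie and Rampersad \cite{cr}. One builds a word from blocks that act on the
alphabet, up to conjugacy, as single letters of the Pansiot encoding do. A
repetition long enough to show the block boundaries then descends to a
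repetition one level down. In \cite{cr} the descent is iterated, and the short
repetitions are excluded by computer. We descend only once, to a word supplied
by Dejean's theorem, and our blocks are regular enough that the short
repetitions can be excluded by hand for all $n\ge22$ together.

\section{Zigzag words}\label{zigzag}

Fix $n\ge 22$ and put $\Sigma_n=\{1,2,\ldots,n\}$. Let
${\bf v}=v_1v_2v_3\cdots$ be any word over $\Sigma_n$ as in Dejean's theorem.
The only property of ${\bf v}$ that we use is this:
\begin{equation}\label{dejean}
\mbox{if a word of length $\ell$ occurs in ${\bf v}$ at positions $i<j$, then }
j-i\ge \ell(n-1).
\end{equation}
In particular, for each $t\ge 0$ the letters $v_{t+1},\ldots,v_{t+n-1}$ are
distinct. Let $\hat v_t$ be the remaining letter of $\Sigma_n$. We write down
$\hat v_t$, and then take the letters of $v_{t+1}\cdots v_{t+n-1}$ alternately
from the left end and from the right end until none is left. This gives a word
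of length $n$,
$$
W_t=\hat v_t\;v_{t+1}\,v_{t+n-1}\;v_{t+2}\,v_{t+n-2}\;v_{t+3}\,v_{t+n-3}\cdots,
$$
in which every letter occurs exactly once. The {\bf zigzag word} of ${\bf v}$
is
$$
{\bf w}=W_0W_1W_2\cdots=w_0w_1w_2\cdots,\qquad w_i\in\Sigma_n.
$$
For $0\le c\le n-1$, we say that position $tn+c$ of ${\bf w}$ lies in {\bf row}
$t$ and {\bf column} $c$. To illustrate the rule on a smaller alphabet, if
$n=8$ and ${\bf v}$ begins $1234567821$, then the first four rows are
$$
81726354,\qquad 12837465,\qquad 13248576,\qquad 34152687.
$$

The zigzag order is classical. If ${\bf v}$ is replaced by the periodic word
$(12\cdots n)^\omega$ with $n$ even, the first $n$ rows form the row-complete
Latin square of Williams \cite{williams}. Following each letter from one row of
length $n$ to the next is the viewpoint of the cylindric representation of Shur
and Gorbunova \cite{sg}.

\section{Pansiot encoding}\label{encoding}

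The letter $v_{t+n}$ differs from the $n-2$ letters before it, so it is either
$v_{t+1}$ or $\hat v_t$. The {\bf Pansiot encoding} \cite{pansiot} of ${\bf v}$
is the binary word $b_0b_1b_2\cdots$ which records the choice:
\begin{equation}\label{rule}
(v_{t+n},\hat v_{t+1})=
\begin{cases}
(v_{t+1},\hat v_t),&b_t=0\\
(\hat v_t,v_{t+1}),&b_t=1.
\end{cases}
\end{equation}
If $b_tb_{t+1}=00$, then $v_{t+1}v_{t+2}=v_{t+n}v_{t+n+1}$. If
$b_tb_{t+1}b_{t+2}=111$, then $v_{t+1}v_{t+2}=v_{t+n+1}v_{t+n+2}$. Both
contradict (\ref{dejean}), so the encoding contains neither $00$ nor $111$.

Let $\pi_t$ be the permutation of $\Sigma_n$ with $\pi_t(j)=v_{t+j}$ for $j<n$
and $\pi_t(n)=\hat v_t$. Composing from right to left, we can write
(\ref{rule}) as $\pi_{t+1}=\pi_t\,\sigma(b_t)$, where $\sigma$ is the
homomorphism from $\{0,1\}^*$ to the symmetric group given by the cycles
$$
\sigma(0)=(1\;2\;\cdots\;n-1),\qquad \sigma(1)=(1\;2\;\cdots\;n).
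$$
Define a bijection $\tau$ from the set of columns to $\Sigma_n$ by
$\tau(2j-1)=j$ and $\tau(2j)=n-j$. As a map from columns to letters, $W_t$ is
$\pi_t\tau$. Hence
\begin{equation}\label{algebraic}
W_{t+1}=W_t\cdot\tau^{-1}\sigma(b_t)\tau.
\end{equation}
This is our version of the `algebraic condition' of \cite{ollagnier,cr}: a
whole row of ${\bf w}$ acts as a conjugate of one letter of the encoding.

Let us see how the letters move between row $t$ and row $t+1$. The letters
$\pi_t(1),\ldots,\pi_t(n)$ occupy columns $1,3,5,\ldots,4,2,0$, in this order.
For $2\le j\le n-1$ we have $\pi_t(j)=\pi_{t+1}(j-1)$, so this letter moves by
one or two columns. The letters in columns 0 and 1 go to columns 0 and 2
respectively if $b_t=0$, and to columns 2 and 0 respectively if $b_t=1$.
Therefore
\begin{gather}
\mbox{each letter moves at most two columns from one row to the next;}
\label{speed}\\
w_i=w_{i+n}\mbox{ if and only if $i=tn$ for some $t$ with $b_t=0$;}
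\label{zero}\\
w_{tn+1}=w_{(t+1)n}\mbox{ whenever $b_t=1$.}\label{one}
\end{gather}

We also need to locate the letters of a row inside ${\bf v}$. For
$a\in\Sigma_n$, let $N_t(a)$ be the least $i>t$ such that $v_i=a$. If $a$ is in
column $c\ge 1$ of row $t$, then
\begin{equation}\label{next}
N_t(a)=t+\tau(c)\le t+n-1.
\end{equation}
For column 0, (\ref{rule}) and the absence of $00$ give
$N_t(\hat v_t)\in\{t+n,t+n+1\}$. Consequently, if $a$ and $a'$ are the letters
in columns $c$ and $c+1$ of row $t$, then
\begin{equation}\label{sum}
N_t(a)+N_t(a')=2t+n+\epsilon,\qquad
\epsilon=
\begin{cases}
0,&c\mbox{ odd}\\
1,&c\ge 2\mbox{ even}\\
1\mbox{ or }2,&c=0.
\end{cases}
\end{equation}

Finally, $N_t(v_t)\le t+n+1$ for every $t\ge1$, so successive occurrences of a
letter in ${\bf v}$ are at distance $n-1$, $n$ or $n+1$. The distance between
any two occurrences of a letter therefore lies in one of the intervals
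$$
I_r=[\,r(n-1),\,r(n+1)\,],\qquad r=0,1,2,\ldots.
$$

\section{Repetitions between two rows}\label{matches}

A {\bf match} of {\bf length} $m$ and {\bf height} $q$ is a pair of disjoint
occurrences in ${\bf w}$, one of a word $f$ of length $m$ inside a row $t$, and
a later one of $f$ or $f^R$ inside row $t+q$. No row repeats a letter, so
$q\ge 1$. The match is {\bf plain} if neither occurrence uses column 0. In this
section we establish three bounds:
\begin{itemize}
\item[(A)] a match of length 2 has height at least 10;
\item[(B)] a plain match of length 3 has height at least 11;
\item[(C)] for $2\le\ell\le 5$, a plain match of length $2\ell$ has height at
least $(\ell-1)n$.
\end{itemize}

Fix a match, and put $\delta(a)=N_{t+q}(a)-N_t(a)$ for $a\in\Sigma_n$. Each
$\delta(a)$ lies in some $I_r$; in particular, it is 0 or at least $n-1$. Let
$a$ and $a'$ be adjacent letters of $f$. They are adjacent in both rows, so
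(\ref{sum}) gives
\begin{equation}\label{delta}
\delta(a)+\delta(a')=2q+\epsilon'-\epsilon,
\end{equation}
where $\epsilon$ belongs to row $t$ and $\epsilon'$ to row $t+q$. This quantity
is positive. Indeed, if $\epsilon\le 1$ then the right side is positive. If
$\epsilon=2$, then one of the two letters is $v_{t+1}$, and $\delta(v_{t+1})>0$
because $N_t(v_{t+1})=t+1\le t+q$. It follows that
\begin{equation}\label{positive}
\delta(a)+\delta(a')\ge n-1.
\end{equation}

From (\ref{delta}) and (\ref{positive}) we get $2q\ge n-3\ge 19$, which proves
(A). In a plain match of length 3, one of the two adjacent pairs has
$\epsilon=1$, and both have $\epsilon'\le 1$. For that pair we get
$2q\ge n-1\ge 21$, which proves (B).

For (C), write $f=a_1a'_1a_2a'_2\cdots a_\ell a'_\ell$. Since the match is
plain, (\ref{delta}) gives $\delta(a_1)+\delta(a'_1)\le 2q+1$. As $q$ is an
integer, it is enough to show that
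\begin{equation}\label{goal}
\delta(a_1)+\delta(a'_1)\ge 2(\ell-1)n.
\end{equation}
By (\ref{next}), $N_t$ increases by 1 from each odd column of row $t$ to the
next odd column, and decreases by 1 from each positive even column to the next
even column. The same holds for $N_{t+q}$ in row $t+q$. Thus there are signs
$s,s'\in\{1,-1\}$ such that for $1\le j<\ell$,
\begin{align*}
N_t(a_{j+1})-N_t(a_j)&=s, & N_t(a'_{j+1})-N_t(a'_j)&=-s,\\
N_{t+q}(a_{j+1})-N_{t+q}(a_j)&=s', & N_{t+q}(a'_{j+1})-N_{t+q}(a'_j)&=-s'.
\end{align*}

Suppose that $s=s'$. Then $\delta$ has a constant value $d$ on the $a_j$, and a
constant value $d'$ on the $a'_j$. If $d>0$, then one of the words
$a_1\cdots a_\ell$ and $a_\ell\cdots a_1$ occurs twice in ${\bf v}$ at distance
$d$, so $d\ge\ell(n-1)$ by (\ref{dejean}). The same applies to $d'$. If $d=0$,
then
$$
t+q<N_{t+q}(a_1)=N_t(a_1)\le t+n-1,
$$
so that $d'\le 2q+1\le 2n-3<\ell(n-1)$. This forces $d'=0$, contrary to
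(\ref{positive}). Hence $d>0$, and in the same way $d'>0$. Thus
$d+d'\ge 2\ell(n-1)$, which implies (\ref{goal}) since $\ell\le n$.

Suppose instead that $s=-s'$. Then $\delta(a_1),\ldots,\delta(a_\ell)$ and
$\delta(a'_1),\ldots,\delta(a'_\ell)$ are arithmetic progressions, one with
difference 2 and the other with difference $-2$. Take either of them, and let
its least term lie in $I_r$. We claim that $r\ge\ell-1$. Otherwise $I_r$ has
width $2r<2(\ell-1)$ and cannot hold the whole progression, so some term equals
$r(n+1)+1$ or $r(n+1)+2$. As $r\le 3$, these numbers are less than
$(r+1)(n-1)$. That term then lies in none of the intervals, which is
impossible. The claim shows that in each progression the least term is at least
$(\ell-1)(n-1)$, and hence the greatest is at least $(\ell-1)(n+1)$. One of
$\delta(a_1)$, $\delta(a'_1)$ is a least term and the other is a greatest term.
Adding them gives (\ref{goal}), and (C) is proved.

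\section{Markable factors and kernel repetitions}\label{markable}

Adapting a term from \cite{cr}, we call a factor of ${\bf w}$ {\bf markable} if
all of its occurrences begin in the same column. Let
$x=w_iw_{i+1}\cdots w_{i+L-1}$, where $L\ge 4n$, and let $t$ be least such that
$tn\ge i$. This occurrence of $x$ covers all positions from $tn$ to $(t+3)n$.
The word $b_tb_{t+1}b_{t+2}$ is neither $000$ nor $111$, so we may choose
$t_0,t_1\in\{t,t+1,t+2\}$ with $b_{t_0}=0$ and $b_{t_1}=1$. By (\ref{zero}) and
(\ref{one}), we have inside $x$ the two equalities
\begin{equation}\label{marks}
w_{t_0n}=w_{(t_0+1)n},\qquad w_{t_1n+1}=w_{(t_1+1)n}.
\end{equation}

We first show that $x^R$ is not a factor of ${\bf w}$. If it were, there would
be an integer $m$ with $w_j=w_{m-j}$ for $i\le j<i+L$. The first equality of
(\ref{marks}) would give $w_{m-t_0n-n}=w_{m-t_0n}$, so that $n$ divides $m$ by
(\ref{zero}). The second would give $w_{m-t_1n-n}=w_{m-t_1n-1}$. But these are
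the first and last letters of a single row, and so are distinct.

Now suppose that $x$ occurs also at position $i+p$, with $p>0$. The first
equality of (\ref{marks}) gives $w_{t_0n+p}=w_{t_0n+p+n}$, so $p=qn$ for some
integer $q\ge1$ by (\ref{zero}). Thus $x$ is markable. Let
$W_t,\ldots,W_{t+k-1}$ be the complete rows in the first occurrence of $x$.
Fewer than $n$ letters are left over at each end, so $L<(k+2)n$. We have
$$
W_j=W_{j+q}\qquad\mbox{for }t\le j<t+k.
$$
By (\ref{algebraic}), the word $b_t\cdots b_{t+q-1}$ is in the kernel of
$\sigma$. In the language of \cite{ollagnier,cr}, our repetition has descended
to a {\bf kernel repetition} in the encoding of ${\bf v}$, and hence to a
repetition in ${\bf v}$ itself. Explicitly, $W_j$ determines
$v_{j+1}\cdots v_{j+n-1}$, so that
$$
v_{t+1}\cdots v_{t+k+n-2}=v_{t+q+1}\cdots v_{t+q+k+n-2}.
$$
By (\ref{dejean}), $q\ge (k+n-2)(n-1)\ge(k+2)(n-1)$. Therefore
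\begin{equation}\label{long}
p=qn>(n-1)L.
\end{equation}

\section{Main result}

Fix an occurrence in ${\bf w}$ of an undirected power $xyx'$, and put $L=|x|$
and $p=|xy|$. Each letter occurs once in each row, so by (\ref{speed}) equal
letters of ${\bf w}$ are at distance at least $n-2$. If $L=1$, the exponent of
$xyx'$ is therefore at most $(n-1)/(n-2)$. For $L\ge 2$ we will show that
\begin{equation}\label{span}
|xyx'|>nL.
\end{equation}
This says that $p>(n-1)L$, or that the exponent is less than $n/(n-1)$.

If $L\ge 4n$, then $x'=x$ by Section~\ref{markable}, and (\ref{span}) follows
from (\ref{long}). For smaller $L$ we use Section~\ref{matches}. A factor
containing a match of height $q$ properly contains the $q-1$ rows between the
two occurrences, so its length exceeds $(q-1)n$. Thus (\ref{span}) holds
whenever $xyx'$ contains a match of height greater than $L$.

Number the letters of $x$, and those of $x'$, by {\bf offsets}
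$0,1,\ldots,L-1$. The {\bf partner} of the letter of $x$ at offset $j$ is the
letter of $x'$ at offset $j$ if $x'=x$, and at offset $L-1-j$ otherwise. We say
that two adjacent positions of ${\bf w}$ are {\bf split} if they lie in
different rows.

Let $2\le L\le 3$, and suppose that $|xyx'|\le 3n$. Consider the first two
letters of $x$, and their partners. By (A), these two pairs do not form a
match, so one of them is split. Say it consists of the last letter $a$ of row
$t$ and the first letter $a'$ of row $t+1$. Then $xyx'$ lies within rows $t-2$
to $t+3$. In these rows, by (\ref{speed}), the column of $a$ is at least
$n-7\ge 15$ and the column of $a'$ is at most 6. The other pair must therefore
be split as well, with $a$ the last letter of a row $t'$ such that
$0<|t-t'|\le 3$. But then $v_{t+\tau(n-1)}=v_{t'+\tau(n-1)}$, contrary to
(\ref{dejean}). So (\ref{span}) holds.

Let $4\le L\le 9$. There are at least three adjacent pairs in $x$. At most one
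of them is split, and at most one has split partners. A remaining pair forms a
match of length 2 with its partners. By (A) its height is at least $10>L$.

For $10\le L<4n$ we look for plain matches. Call an offset {\bf bad} if the
letter of $x$ at that offset, or its partner, lies in column 0. The other
offsets are {\bf good}. Any $m$ consecutive good offsets give a plain match of
length $m$. The bad offsets lie in at most two residue classes modulo $n$, and
this has two consequences.

First, if $3m\le\min(L,n)$, then at least $3m-2$ of the first $3m$ offsets are
good, and they form at most three runs. One of these runs has length at least
$m$. We use this with $m=3$, $4$ and $6$.

Second, the remaining residues, of which there are at least $n-2\ge 20$, form
at most two cyclic intervals modulo $n$. One of these has length at least 10.
So if $L\ge 2n$, there are 10 consecutive good offsets.

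Applying (B) and (C), we obtain the following table.
$$
\begin{array}{c|c|c}
\mbox{range of }L&\mbox{length of plain match}&\mbox{height at least}\\
\hline
L=10&3&11\\
12\le L\le 17&4&n\\
18\le L<2n&6&2n\\
2n\le L<4n&10&4n
\end{array}
$$
In each line the height is greater than $L$, so (\ref{span}) holds.

Only $L=11$ remains. If there are four consecutive good offsets, then (C) gives
a match of height at least $n>11$. Otherwise, since at most two offsets are
bad, the bad offsets are exactly 3 and 7. Each of $x$ and $x'$ meets column 0
at most once, so one bad offset is due to $x$ and the other to $x'$. If $x'=x$,
then one of $x$ and $x'$ begins in column $n-3$ and the other in column $n-7$.
Their first three letters form a plain match of some height $q$, and
$p=qn\pm4$. If $x'\ne x$, then taking partners exchanges offsets 3 and 7, so
$x$ and $x'$ begin in the same column. Their letters at offsets 4, 5, 6 form a
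plain match of some height $q$, and $p=qn$. In both cases $q\ge 11$ by (B), and
$$
|xyx'|=p+11\ge 11n+7.
$$
This completes the proof of (\ref{span}), and shows that
$URT(n)\le(n-1)/(n-2)$ for $n\ge22$.

The opposite inequality is due to Currie and Mol \cite{cm}; here is a short
form of their argument. Suppose that an infinite word $u_1u_2\cdots$ over
$\Sigma_n$ has no undirected power of exponent at least $(n-1)/(n-2)$. Any
$n-1$ consecutive letters are then distinct, so the word has a Pansiot
encoding. Like every infinite binary word, the encoding contains $00$, $111$ or
$101$, beginning at index $t$, say. By (\ref{rule}), $u_{t+1}u_{t+2}$ is then
equal to $u_{t+n}u_{t+n+1}$, $u_{t+n+1}u_{t+n+2}$ or $u_{t+n+2}u_{t+n+1}$
respectively. Each gives an undirected power of exponent at least
$(n+2)/n\ge(n-1)/(n-2)$, a contradiction.

Together with the cases $4\le n\le 21$ from \cite{cm}, this gives our theorem.

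\medskip

\noindent{\bf Main Result:} Let $n\ge 22$, let ${\bf v}$ be an infinite word
over $\Sigma_n$ satisfying (\ref{dejean}), and let ${\bf w}$ be its zigzag
word. Every undirected power in ${\bf w}$ has exponent at most $(n-1)/(n-2)$,
and has exponent less than $n/(n-1)$ unless its excess is a single letter.
Consequently,
$$
URT(n)=\frac{n-1}{n-2}\qquad\mbox{for every }n\ge 4.
$$

\section{Final Remarks}

Our passage from ${\bf v}$ to ${\bf w}$ involves no computation. The full
statement does inherit the computer checks of \cite{cm} for $n\le 21$, and
those used to prove Dejean's theorem for the first few $n\ge 22$. In
particular, for $22\le n\le 26$ one may take ${\bf v}$ to be the word
constructed in \cite{cr}.

The word ${\bf w}$ has two properties that the conjecture does not ask for.
By Section~\ref{markable}, it never contains both a word of length $4n$ and the
reversal of that word. Also, its undirected powers of exponent exactly
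$(n-1)/(n-2)$ all have length $n-1$, so only finitely many distinct factors
reach the threshold. For ordinary powers, the latter property is the subject of
the finite repetition threshold of Badkobeh and Crochemore \cite{bc}.

Since ${\bf v}$ is arbitrary, counting results carry over as well. Currie, Mol
and Rampersad \cite{cmr} proved that for $n\ge 27$ the language of finite words
over $\Sigma_n$ satisfying (\ref{dejean}) has growth rate $\alpha_n>1$. By a
theorem of Shur \cite{shur08}, the growth rate of a factorial language is
unchanged if we keep only the words that extend indefinitely in both
directions. Each such word is a prefix of some ${\bf v}$, and the first $m$
rows of ${\bf w}$ determine the first $m+n-2$ letters of ${\bf v}$. Hence for
$n\ge 27$, the language of words over $\Sigma_n$ with no undirected power of
exponent greater than $URT(n)$ grows exponentially, at rate at least
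$\alpha_n^{1/n}$.

\begin{thebibliography}{99}

\bibitem{bc} G. Badkobeh and M. Crochemore, Finite-repetition threshold for
infinite ternary words, in \emph{WORDS 2011}, EPTCS {\bf 63} (2011), 37--43.

\bibitem{carpi} A. Carpi, On Dejean's conjecture over large alphabets,
\emph{Theoret. Comput. Sci.} {\bf 385} (2007), 137--151.

\bibitem{cm19} J. D. Currie and L. Mol, The undirected repetition threshold, in
\emph{WORDS 2019}; arXiv:1904.10029.

\bibitem{cm} J. D. Currie and L. Mol, The undirected repetition threshold and
undirected pattern avoidance, \emph{Theoret. Comput. Sci.} {\bf 866} (2021),
56--69; arXiv:2006.07474.

\bibitem{cmr} J. D. Currie, L. Mol and N. Rampersad, The number of threshold
words on $n$ letters grows exponentially for every $n\ge 27$,
\emph{J. Integer Seq.} {\bf 23} (2020); arXiv:1911.05779.

\bibitem{cr27} J. Currie and N. Rampersad, Dejean's conjecture holds for
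$n\ge 27$, \emph{RAIRO Theor. Inform. Appl.} {\bf 43} (2009), 775--778.

\bibitem{cr} J. Currie and N. Rampersad, A proof of Dejean's conjecture,
\emph{Math. Comp.} {\bf 80} (2011), 1063--1070.

\bibitem{dejean} F. Dejean, Sur un th\'eor\`eme de Thue,
\emph{J. Combin. Theory Ser. A} {\bf 13} (1972), 90--99.

\bibitem{morteza} M. Mohammad-Noori and J. D. Currie, Dejean's conjecture and
Sturmian words, \emph{European J. Combin.} {\bf 28} (2007), 876--890.

\bibitem{ollagnier} J. Moulin Ollagnier, Proof of Dejean's conjecture for
alphabets with 5, 6, 7, 8, 9, 10 and 11 letters, \emph{Theoret. Comput. Sci.}
{\bf 95} (1992), 187--205.

\bibitem{pansiot} J.-J. Pansiot, \`A propos d'une conjecture de F. Dejean sur
les r\'ep\'etitions dans les mots, \emph{Discrete Appl. Math.} {\bf 7} (1984),
297--311.

\bibitem{rao} M. Rao, Last cases of Dejean's conjecture,
\emph{Theoret. Comput. Sci.} {\bf 412} (2011), 3010--3018.

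\bibitem{shur08} A. M. Shur, Comparing complexity functions of a language and
its extendable part, \emph{RAIRO Theor. Inform. Appl.} {\bf 42} (2008),
647--655.

\bibitem{shur24} A. M. Shur, Non-constructive upper bounds for repetition
thresholds, \emph{Theory Comput. Syst.} (2024).

\bibitem{sg} A. M. Shur and I. A. Gorbunova, On the growth rates of complexity
of threshold languages, \emph{RAIRO Theor. Inform. Appl.} {\bf 44} (2010),
175--192.

\bibitem{thue} A. Thue, \"Uber die gegenseitige Lage gleicher Teile gewisser
Zeichenreihen, \emph{Norske Vid. Selsk. Skr. Mat. Nat. Kl.} {\bf 1} (1912),
1--67.

\bibitem{williams} E. J. Williams, Experimental designs balanced for the
estimation of residual effects of treatments,
\emph{Australian J. Sci. Res. Ser. A} {\bf 2} (1949), 149--168.

\end{thebibliography}

\end{document}
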